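\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{{\mathbb{T}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\vep}{\varepsilon}

\title{A short proof of mild mixing for special flows over irrational
rotations under functions with a non--zero sum of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that a special flow over an irrational rotation is mildly
mixing whenever its roof is piecewise absolutely continuous, is bounded
away from zero and has a non--zero sum of jumps. For rotations with
bounded partial quotients this is a theorem of Fr\k{a}czek and
Lema\'nczyk. The present proof rests on the ergodic theorem and the
continuity of translations in $L^1$. It uses no joinings, no Ratner
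property and no continued fractions, and it applies to every irrational
rotation.
\end{abstract}

\section{Introduction}
A finite measure--preserving flow is mildly mixing if it has no
non--trivial rigid factor. The notion goes back to Furstenberg and Weiss
\cite{Fu-We} (see \cite{Sch-Wa} for group actions), and it lies between
weak mixing and mixing.

The flows considered here originate with von Neumann \cite{Neu}, who
obtained weak mixing by placing a piecewise $C^1$ roof whose jumps do not
add up to zero over an irrational rotation. His result persists for
piecewise absolutely continuous roofs \cite{Iw-Le-Ma}, and also over
ergodic interval exchanges \cite{Ka}. By a theorem of Ko\v{c}ergin
\cite{Ko}, von Neumann's flows are never mixing. Fr\k{a}czek and
Lema\'nczyk \cite{Fr-Le} proved mild mixing for piecewise absolutely
continuous roofs when the rotation has bounded partial quotients. They
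establish a version of Ratner's property \cite{Rat}, deduce through
joinings that the flow is a finite extension of each non--trivial factor,
and then exclude partial rigidity by a separate argument. Properties of
Ratner's type also underlie later work on mild mixing for other roofs, see
e.g.\ \cite{Fr-Le-Le,Kan,Ka-Ku}.

Our purpose is to give a direct proof of the theorem of Fr\k{a}czek and
Lema\'nczyk (Theorem~\ref{main}). The proof needs no assumption on the
partial quotients. To our knowledge the result has so far been available
only with that assumption; compare the introductions of
\cite{Ka-So,Do-Ka}.

The argument runs as follows. Suppose that a function $F$ is almost
invariant under the time--$t$ map $T_t$ of the flow, with $t$ large. Like
any function, $F$ is also almost invariant under a small horizontal
translation $R_h$ (Section~\ref{sechor}). For a suitable $h$ of order
$|\theta|/t$, the maps $R_hT_t$ and $T_tR_h$ differ approximately by
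$T_\theta$, except on a set of measure $O(|\theta|)$ created by the jumps
(Section~\ref{secshear}). We may assume that $F$ is Lipschitz along
orbits, and then $|F\circ T_\theta-F|=O(|\theta|)$ even on the exceptional
set. Hence $\|F\circ T_\theta-F\|_{L^1}=O(\theta^2)$, which forces $F$ to
be invariant (Section~\ref{secmild}).

Several of these ideas are borrowed. The linear drift of nearby orbits,
and the use of the ergodic theorem for the derivative of the roof, are
already in \cite{Fr-Le}; over arbitrary rotations the drift is exploited
in \cite{Ka-So,Do-Ka} to study rank and disjointness. Deriving mixing
properties from shearing or from a commutation relation is classical, see
Marcus \cite{Ma} and Ryzhikov \cite[\S2]{Ry}. Closest to our strategy are
the papers of Robertson \cite{Ro} and of Chaika and Robertson
\cite{Ch-Ro}. They prove mild mixing of certain transformations by showing
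that a rigid function acquires invariance from nearby points whose orbits
fall out of step. What makes the present proof short is the quadratic
estimate. Because of it, the only thing we need to know about orbits which
meet a jump is a union bound on their measure.

The other results of \cite{Fr-Le} (the Ratner property, the description of
joinings and the absence of partial rigidity) are neither used nor
reproved here.

\section{Basic definitions and notation}
Let $\mu$ be Lebesgue measure on $\T=\R/\Z$ and let $Tx=x+\alpha$ with
$\alpha$ irrational. The Birkhoff sums of $g:\T\to\R$ are determined by
$g^{(0)}=0$ and $g^{(n+1)}=g^{(n)}+g\circ T^n$, $n\in\Z$.

Throughout, $f:\T\to\R$ is {\em piecewise absolutely continuous}, that is,
absolutely continuous on each of the arcs left after removing finitely
many points $\beta_1,\ldots,\beta_k$. Thus $f$ is bounded,
$f'\in L^1(\mu)$, and the {\em sum of jumps} of $f$ is
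\[S:=\sum_{l=1}^k\bigl(f(\beta_l-)-f(\beta_l+)\bigr)=\int_\T f'\,d\mu.\]
We assume that $S\neq0$ and $0<c\leq f\leq C$, and we put
$m:=\int_\T f\,d\mu$.

The {\em special flow} $T^f=(T_t)_{t\in\R}$ acts on
$X=\{(x,s)\in\T\times\R:0\leq s<f(x)\}$ by
\begin{equation}\label{flow}
T_t(x,s)=(T^nx,\,s+t-f^{(n)}(x)),\quad\text{where }
f^{(n)}(x)\leq s+t<f^{(n+1)}(x).
\end{equation}
In particular,
\begin{equation}\label{return}
(T^ny,0)=T_{f^{(n)}(y)}(y,0)\quad\text{for }y\in\T,\ n\in\Z.
\end{equation}
The flow preserves the Lebesgue measure $\nu$ on $X$, whose total mass is
$m$, and it is ergodic because $T$ is. We write $\|\cdot\|$ for the norm
of $L^1(\nu)$.

A Borel set $B\subset X$ is {\em rigid} if
$\nu(T_{-t_i}B\triangle B)\to0$ for some sequence $t_i\to+\infty$. A
factor is rigid if all its sets are rigid along a common sequence. To
prove mild mixing it is therefore enough to show that every rigid set has
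zero or full measure.

\section{Horizontal translations}\label{sechor}
For $h>0$ define $R_h:X\to X$ by
\[R_h(x,s):=T_s(x+h,0).\]
This is the point $(x+h,s)$ whenever the latter lies under the roof. Put
$\omega(h):=\int_\T|f(x-h)-f(x)|\,dx$. Since translations are continuous
in $L^1$, we have $\omega(h)\to0$ as $h\to0$.

\begin{Lemma}\label{hor}
Every Borel function $G:X\to[0,1]$ satisfies
\[\left|\int_X G\circ R_h\,d\nu-\int_X G\,d\nu\right|\leq\omega(h)
\quad\text{ and }\quad\lim_{h\to0}\|G\circ R_h-G\|=0.\]
\end{Lemma}

\begin{proof}
Extend $G$ to $\T\times[0,C]$ by $G(x,s):=G(T_s(x,0))$. Then
$G(R_h(x,s))=G(x+h,s)$, so the second claim is the continuity of
translations in $L^1(\T\times[0,C])$. Moreover,
\[\int_XG\circ R_h\,d\nu=\int_\T\int_0^{f(x-h)}G(x,s)\,ds\,dx,\]
while $\int_XG\,d\nu$ is the same integral with upper limit $f(x)$. This
gives the first claim.
\end{proof}

\section{Shearing for the von Neumann class of functions}\label{secshear}
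We now compare $R_hT_t$ with $T_tR_h$. Let $K:=2kCm/(c|S|)$.

\begin{Lemma}\label{shear}
Fix $\eta>0$ and $\theta\in\R$ with $\theta S>0$, and put
$h=h(t):=m\theta/(St)$. There are Borel sets $Z_t\subset X$, $t\geq C$,
with
\[\limsup_{t\to\infty}\nu(Z_t)\leq K|\theta|,\]
such that for every $z\in X\setminus Z_t$ we have
\[R_hT_tz=T_\Delta T_tR_hz\quad\text{for some $\Delta$ with }
|\Delta-\theta|\leq\eta.\]
\end{Lemma}

\begin{proof}
For $z=(x,s)\in X$ and $t\geq C$ let $n=n(z,t)$ be the integer in
(\ref{flow}), and put
\[\Delta=\Delta(z,t):=f^{(n)}(x+h)-f^{(n)}(x).\]
As $T^nx+h=T^n(x+h)$, formulas (\ref{flow}) and (\ref{return}) give
\[R_hT_tz=T_{s+t-f^{(n)}(x)}(T^n(x+h),0)=T_{s+t+\Delta}(x+h,0)
=T_\Delta T_tR_hz.\]
It remains to compare $\Delta$ with $\theta$.

By (\ref{flow}), $|f^{(n)}(x)-t|\leq C$. Hence
$1\leq n\leq L:=\lfloor 2t/c\rfloor$, and $n\to\infty$ as $t\to\infty$.
The ergodic theorem, applied to $f$ and to $f'$, now yields $t/n\to m$ and
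$f'^{(n)}(x)/n\to S$ for a.e.\ $z$. Therefore
\begin{equation}\label{birk}
hf'^{(n)}(x)\to\theta\quad\text{for a.e.\ $z\in X$ as }t\to\infty.
\end{equation}

Let $E_t$ be the set of $(x,s)\in X$ for which one of the arcs
$[T^jx,T^jx+h]$, $0\leq j<L$, contains one of the points
$\beta_1,\ldots,\beta_k$. Each of these $kL$ conditions defines a set of
$x$ of measure at most $h$, so
\[\nu(E_t)\leq CkLh\leq K|\theta|.\]
For $z\notin E_t$ we have $\Delta=\sum_{j=0}^{n-1}\int_0^hf'(T^jx+u)\,du$,
and thus
\begin{equation}\label{rem}
|\Delta-hf'^{(n)}(x)|\leq
r_t(z):=\sum_{j=0}^{L-1}\int_0^h|f'(T^jx+u)-f'(T^jx)|\,du.
\end{equation}
Since $T$ preserves $\mu$, $Lh$ is bounded and $h\to0$,
\begin{equation}\label{remzero}
\|r_t\|\leq CLh\sup_{0\leq u\leq h}\int_\T|f'(x+u)-f'(x)|\,dx\to0
\quad\text{as }t\to\infty.
\end{equation}
Take $Z_t:=E_t\cup\{z\in X:|\Delta(z,t)-\theta|>\eta\}$. By (\ref{birk}),
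(\ref{rem}) and (\ref{remzero}) we have $\nu(Z_t\setminus E_t)\to0$, and
the lemma follows.
\end{proof}

\section{Absence of rigid factors}\label{secmild}
The two lemmas lead to the main result.

\begin{Th}\label{main}
Let $T$ be any irrational rotation of $\T$. If $f:\T\to\R$ is piecewise
absolutely continuous, $\inf f>0$ and the sum of jumps of $f$ is not zero,
then $T^f$ is mildly mixing.
\end{Th}

\begin{proof}
Let $B$ be rigid along $(t_i)$. Fix $0<\vep\leq1$ and define
$F:X\to[0,1]$ by
\[F(z)=F_\vep(z):=\int_0^\vep\chi_B(T_vz)\,dv.\]
Then $\|F\circ T_{t_i}-F\|\leq\nu(T_{-t_i}B\triangle B)\to0$. For $u>0$,
the number $F(T_uz)-F(z)$ is the difference of the integrals of
$v\mapsto\chi_B(T_vz)$ over $[\vep,\vep+u]$ and over $[0,u]$. Both belong
to $[0,u]$, whence
\begin{equation}\label{lip}
|F(T_uz)-F(T_{u'}z)|\leq|u-u'|\quad\text{for all }z\in X,\ u,u'\in\R.
\end{equation}

Fix $\eta>0$ and $\theta$ with $\theta S>0$, and take $h=h(t)$ and $Z_t$
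from Lemma~\ref{shear}. From now on $t$ tends to infinity along $(t_i)$.
Pass from $F\circ R_h\circ T_t$ to $F\circ T_t\circ R_h$ through the
functions $F\circ T_t$, $F$ and $F\circ R_h$. The invariance of $\nu$ and
Lemma~\ref{hor}, applied to $|F\circ T_t-F|$ and to $F$, give
\begin{equation}\label{comm}
\begin{aligned}
&\|F\circ R_h\circ T_t-F\circ T_t\circ R_h\|\\
&\qquad\leq2\|F\circ R_h-F\|+2\|F\circ T_t-F\|+\omega(h)\to0.
\end{aligned}
\end{equation}

Let $\psi:=|F\circ T_\theta-F|$. We claim that for every $z\in X$
\begin{equation}\label{point}
\psi(T_tR_hz)\leq|F(R_hT_tz)-F(T_tR_hz)|+\eta+|\theta|\,\chi_{Z_t}(z).
\end{equation}
For $z\in Z_t$ this holds because $\psi\leq|\theta|$, by (\ref{lip}). For
$z\notin Z_t$ put $w=T_tR_hz$. Then $R_hT_tz=T_\Delta w$ with
$|\Delta-\theta|\leq\eta$, and (\ref{lip}) yields
$\psi(w)\leq|F(T_\Delta w)-F(w)|+\eta$, as claimed.

Integrate (\ref{point}) over $X$. By Lemma~\ref{hor} applied to
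$\psi\circ T_t$, the integral of the left side is at least
$\|\psi\|-\omega(h)$. In the limit, (\ref{comm}) and Lemma~\ref{shear}
give $\|\psi\|\leq m\eta+K\theta^2$. As $\eta$ was arbitrary,
\[\|F\circ T_\theta-F\|\leq K\theta^2\quad\text{whenever }\theta S>0.\]
Dividing $\theta$ into $q$ equal steps, we obtain
\[\|F\circ T_\theta-F\|\leq q\,\|F\circ T_{\theta/q}-F\|
\leq K\theta^2/q\quad\text{for every natural }q.\]
Thus $F$ is invariant under $T_\theta$, and hence under $T_{-\theta}$,
whenever $\theta S>0$. By ergodicity, $F=F_\vep$ is constant a.e.

Finally, Lebesgue's differentiation theorem on the vertical segments of
$X$ shows that $qF_{1/q}\to\chi_B$ a.e.\ as $q\to\infty$. So $\chi_B$ is
constant a.e., and $B$ has zero or full measure.
\end{proof}

\begin{remark}
Theorem~\ref{main} remains true when $T$ is an interval exchange
transformation of $[0,1)\cong\T$ which is ergodic for $\mu$. Indeed,
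include the endpoints of the exchanged intervals among
$\beta_1,\ldots,\beta_k$. Besides being an ergodic automorphism of
$(\T,\mu)$, the map $T$ entered the proof only through the equalities
$T^j(x+h)=T^jx+h$, $0\leq j\leq L$, in Lemma~\ref{shear}. These are needed
only for $(x,s)\notin E_t$, and there they follow by induction on $j$.
\end{remark}

\begin{remark}
For each irrational $\alpha$, Section~3 of \cite{Fr-Le} provides a flow on
the two--dimensional torus, smooth away from one singular point, whose
non--periodic ergodic component is isomorphic to a flow $T^f$ as above
over the rotation by $\alpha$. By Theorem~\ref{main}, this component is
mildly mixing for every choice of $\alpha$.
\end{remark}

\end{document}
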